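\documentclass[a4paper,11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\title{Coarse separation and intersections of spheres\\ in hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $G$ be a one-ended hyperbolic group that is not virtually a surface group. Bensaid, Genevois and Tessera proved that, unless $G$ splits over a virtually cyclic subgroup, its thickened spheres have exponentially large cuts and its coarsely separating families grow exponentially. We give a short proof of both statements. We show that a thickened sphere meets every sphere centred on it in a coarsely connected set, and we conclude by counting in the Cayley graph. Apart from textbook facts, we use only that $\partial G$ is connected, is locally connected, and has neither cut points nor cut pairs.
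\end{abstract}

\tableofcontents

\section{Introduction}

By Stallings' theorem \cite{Sta}, the splittings of a finitely generated group over finite subgroups are detected by the finite sets that separate its Cayley graph. Two-ended subgroups come next. Leaving surface groups aside, Bowditch \cite{Bow98} detected splittings of one-ended hyperbolic groups over such subgroups by local cut points of the boundary, and Papasoglu \cite{Pap} detected them in one-ended finitely presented groups by separating quasi-lines. Recently, Bensaid--Genevois--Tessera showed that, in a hyperbolic group, it is enough to know the growth of the separating set.

\begin{thm}[{\cite[Theorem~1.1]{BGT}}]\label{thm:main}
For a one-ended hyperbolic group $G$ that is not virtually a surface group, the following are equivalent:
\begin{itemize}
\item[(i)] some family of subexponential growth coarsely separates $G$;
\item[(ii)] $G$ splits over a virtually cyclic subgroup.
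\end{itemize}
\end{thm}

The terminology is recalled in Section~\ref{sec:defs}. For brevity, we call a hyperbolic group \emph{rigid} if it is one-ended, is not virtually a surface group, and has no splitting over a two-ended subgroup. In \cite{BGT}, Theorem~\ref{thm:main} is derived from the following estimate.

\begin{thm}[{\cite[Theorem~1.8]{BGT}}]\label{thm:cut}
Given a rigid hyperbolic group $G$ with a finite generating set, there are $t_0\geq 1$ and $\lambda>0$ with the following property. For all $t\geq t_0$ and $\varepsilon\in(0,1)$, there is $C>0$ such that
$$\textup{cut}^{\varepsilon}\big(S(o,n)^{+t}\big)\geq Ce^{\lambda n}\qquad\text{for all } o\in G \text{ and } n\in\mathbb N.$$
\end{thm}

The purpose of this note is to give a simpler proof of both theorems. Our formulation of the second is slightly stronger than the one in \cite{BGT}, where $n$ is large and $\lambda$ is allowed to depend on $t$ and $\varepsilon$.

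\paragraph{Strategy.} Two spheres of $\mathbb H^3$ that cross each other meet along a circle, whereas in $\mathbb H^2$ they meet in two points. Proposition~\ref{prop:intersection} says that rigid groups behave like $\mathbb H^3$: if $\Sigma$ is a thickened sphere and $z\in\Sigma$, then $\Sigma\cap S(z,r)$ is connected up to a bounded error. This is the only place where rigidity is used.

Now let $Z$ be a minimal set of vertices separating, in $\Sigma$, two points that lie far from it. For $z\in Z$ and $r$ not too large, the set $\Sigma\cap S(z,r)$ has points on both sides of $Z$, so $Z$ contains a point at distance about $r$ from $z$. Spheres are ultrametric up to an additive constant. Hence the least number of points of $Z$ in a ball centred on $Z$ doubles whenever the radius increases by a fixed amount (Proposition~\ref{prop:doubling}). Both theorems follow directly. For Theorem~\ref{thm:main}, one only has to notice that any two vertices lie on a common thickened sphere.

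\paragraph{Comparison with earlier work.} The proof in \cite{BGT} sends a cut to the boundary by means of shadows. There it applies a theorem of Lazarovich--Margolis--Mj \cite[Claims~4.2 and~4.3]{LMM}, according to which a minimal closed separator of $\partial G$ meets all small annuli of a fixed ratio around each of its points. It then brings a large separated set back to the sphere. The idea of doubling inside a minimal separator comes from these two papers, and the volume count that produces points far from a cut comes from \cite{BGT}.

The difference here is that the separator never leaves the sphere. In this finite graph, the existence of minimal separators is obvious, and the analogue of the theorem of \cite{LMM} takes a few lines. We therefore do not use that theorem, nor visual metrics, nor shadows of cuts. We also dispense with three other ingredients of \cite{BGT}: the two-sided bounds on the distortion of spheres, Coornaert's sharp growth estimates, and the theorem on persistent families from \cite{BGT24}.

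Proposition~\ref{prop:intersection} is a counterpart, in the Cayley graph, of the annular linear connectivity of $\partial G$ proved by Mackay \cite{Mac}. The compactness argument behind it (Lemma~\ref{lem:uniform}) is of the kind used there and in \cite{BK}. A related statement, about a ball with a neighbourhood of a geodesic removed, appears in \cite[Lemma~6.3]{LKM}. Cuts of spheres were linked to local cut points by Lazarovich--Le Coz \cite{LL}, who also project boundary paths to spheres. Finally, Hume--Mackay \cite{HM} used round trees to find other subgraphs of rigid groups that are hard to cut.

\section{Preliminaries}

A group $G$ always comes with a finite generating set and the corresponding word metric $d$. Subsets of $G$ are identified with the subgraphs that they induce in the Cayley graph. We write $B(x,r)$ for closed balls, $S(x,r)$ for spheres, and $A^{+r}$ for the set of vertices within distance $r$ of $A$. The notation $a=b\pm c$ stands for $|a-b|\leq c$.

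\subsection{Coarse separation and cuts}\label{sec:defs}

The next two definitions come from \cite{BGT24} and \cite{BST} respectively.

\begin{definition}
A family $\mathcal Z$ of subsets \emph{coarsely separates} $G$ if there is an integer $L\geq0$ such that, for every $D\geq 0$, one can find $Z\in\mathcal Z$ and vertices $x,y$ in distinct components of $G\setminus Z^{+L}$ with $d(\{x,y\},Z)\geq D$. The \emph{growth} of $\mathcal Z$ is
$$V_{\mathcal Z}(r):=\sup\{|Z\cap B(z,r)| : Z\in\mathcal Z,\ z\in Z\}.$$
It is \emph{subexponential} if $\frac1r\log V_{\mathcal Z}(r)\to0$ as $r\to\infty$.
\end{definition}

\begin{definition}
Let $A\subset G$ be finite and let $\varepsilon\in(0,1)$. An \emph{$\varepsilon$-cut} of $A$ is a subset $Z\subset A$ such that no component of $A\setminus Z$ has more than $\varepsilon|A|$ vertices. The least cardinality of an $\varepsilon$-cut is written $\textup{cut}^\varepsilon(A)$.
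\end{definition}

\subsection{Hyperbolic groups and their boundaries}

Throughout this subsection, $G$ is a rigid hyperbolic group.

\subsubsection{Gromov boundary}

We first recall some standard facts, for which we refer to \cite[Chapter~III.H]{BH}. The Gromov product $(x|y)_o:=\frac12\big(d(o,x)+d(o,y)-d(x,y)\big)$ is non-negative and satisfies $(x|y)_o+(o|y)_x=d(o,x)$. Fix an integer $\delta\geq1$ such that
\begin{equation}\label{eq:hyp}
(x|z)_o\geq\min\{(x|y)_o,(y|z)_o\}-\delta\qquad\text{for all }o,x,y,z\in G.
\end{equation}
The space $\overline G:=G\cup\partial G$ is compact and metrisable, its vertices are isolated, and $G$ acts on it by homeomorphisms. Every vertex is joined to every boundary point by a geodesic ray. For $a,b\in\overline G$, let $(a|b)_o$ be the upper limit of $(x|y)_o$ as the vertices $x,y$ tend to $a,b$. If $a_i\to a$ and $b_i\to b$ in $\overline G$, then
\begin{equation}\label{eq:top}
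(a_i|b_i)_o\to\infty\quad\Longleftrightarrow\quad a=b\in\partial G.
\end{equation}

The following classical theorem is our only substantial input.

\begin{thm}\label{thm:boundary}
The boundary of a rigid hyperbolic group is locally connected, and the complement in it of any set of at most two points is connected.
\end{thm}

Indeed, the boundary of a one-ended hyperbolic group is connected, is locally connected, and has no cut point \cite{BM,Bow99,Lev,Swa}. If the group is rigid, it has no local cut point \cite[Theorem~6.2]{Bow98}, and in particular no cut pair.

By compactness, two points can be avoided in a uniform way. For $o,z,g\in G$ and $a\in\overline G$, set
$$M_g^{o,z}(a):=\max\{(a|o)_g,(a|z)_g\}.$$
This quantity is large when, seen from $g$, the direction of $a$ is close to that of $o$ or to that of $z$.

\begin{lemma}\label{lem:uniform}
For every $R\geq0$ there is an integer $R'\geq 0$ such that, for all $o,z,g\in G$, any two points of $\partial G$ at which $M_g^{o,z}\leq R$ lie in a connected subset of $\partial G$ on which $M_g^{o,z}\leq R'$.
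\end{lemma}

\begin{proof}
After a translation, we may assume that $g=1$. Suppose that, for every integer $i$, the value $R'=i$ fails for some $o_i,z_i\in G$ and $\xi_i,\eta_i\in\partial G$. Along a subsequence, $(o_i,z_i,\xi_i,\eta_i)$ converges to some $(a,b,\xi,\eta)$. By \eqref{eq:top}, the points $\xi$ and $\eta$ belong to $\Omega:=\partial G\setminus\{a,b\}$.

By Theorem~\ref{thm:boundary}, the set $\Omega$ is connected, and it is covered by connected open subsets of $\partial G$ whose closures lie in $\Omega$. So a finite chain of such subsets joins $\xi$ to $\eta$. The closure of their union is a compact connected set $K\subset\Omega$, and it contains $\xi_i$ and $\eta_i$ for large $i$. Since $R'=i$ fails, there is $\kappa_i\in K$ with $M_1^{o_i,z_i}(\kappa_i)>i$. By \eqref{eq:top}, any accumulation point of $(\kappa_i)$ lies in $K\cap\{a,b\}$, which is empty. This is a contradiction.
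\end{proof}

\subsubsection{Projections to spheres}

Let $o\in G$ and $n\in\mathbb N$, and set
$$\Sigma=\Sigma(o,n):=S(o,n)^{+4\delta}.$$
For each $\xi\in\partial G$, choose a geodesic ray from $o$ to $\xi$, and let $p(\xi)$ be its vertex on $S(o,n)$. The next lemma is well known; item (ii) is essentially \cite[Lemma~3.1]{BM}.

\begin{lemma}\label{lem:projection}
The map $p:\partial G\to S(o,n)$ has the following properties.
\begin{itemize}
\item[(i)] Each $\xi\in\partial G$ has an open neighbourhood $U_\xi\subset\overline G$ all of whose vertices $w$ satisfy $(w|p(\xi))_o\geq n-\delta$.
\item[(ii)] Each vertex of $\Sigma$ is joined to $p(\partial G)$ by a path in $\Sigma$ of length at most $8\delta$.
\item[(iii)] If $K\subset\partial G$ is connected, then so is the subgraph $p(K)^{+4\delta}$ of $\Sigma$.
\end{itemize}
In particular, $\Sigma$ is connected.
\end{lemma}

\begin{proof}
(i) By \eqref{eq:top}, we can choose $U_\xi$ so that $(w|w')_o\geq n$ for all vertices $w,w'\in U_\xi$. Take $w'$ far along the chosen ray, so that $(w'|p(\xi))_o=n$, and apply \eqref{eq:hyp}.

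We record a consequence. Suppose that $x\in S(o,n)$ satisfies $(w|x)_o\geq n-\delta$ for some vertex $w\in U_\xi$. Then $(x|p(\xi))_o\geq n-2\delta$ by \eqref{eq:hyp}, that is,
\begin{equation}\label{eq:close}
d(x,p(\xi))\leq4\delta.
\end{equation}

(ii) It suffices to show that each $x\in S(o,n)$ is within $4\delta$ of $p(\partial G)$. The Cayley graph is infinite and vertex-transitive, so $x$ is the midpoint of arbitrarily long geodesics $[w,w']$. Since $(w|w')_x=0$, by \eqref{eq:hyp} one of the endpoints, say $w$, satisfies $(w|o)_x\leq\delta$. Equivalently, $(w|x)_o\geq n-\delta$. These vertices $w$ accumulate at some $\xi\in\partial G$, and \eqref{eq:close} applies.

(iii) If $\eta\in U_\xi\cap\partial G$, then $U_\xi\cap U_\eta$ contains a vertex, so $d(p(\eta),p(\xi))\leq4\delta$ by \eqref{eq:close}. Thus the component of $p(K)^{+4\delta}$ containing $p(\xi)$ is a locally constant function of $\xi\in K$, hence a constant one. Every component meets $p(K)$, so there is only one.

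The last assertion follows from (ii), and from (iii) with $K=\partial G$.
\end{proof}

\subsubsection{Intersections of spheres}

The function $M_g^{o,z}$ measures how far $p(\xi)$ is from a sphere centred at $z$.

\begin{lemma}\label{lem:distance}
Let $z\in\Sigma$ and let $g$ be a vertex of a geodesic $[o,z]$. For every $\xi\in\partial G$,
$$\big|d(z,p(\xi))-2d(z,g)\big|=2M_g^{o,z}(\xi)\pm18\delta.$$
\end{lemma}

\begin{proof}
Set $u:=p(\xi)$ and let $w\in U_\xi$ be a vertex. Both $(z|u)_o$ and $(z|w)_o$ are at most $d(o,z)\leq n+4\delta\leq(u|w)_o+5\delta$. By \eqref{eq:hyp}, they therefore differ by at most $6\delta$. As $n=d(o,z)\pm4\delta$, we get
$$d(z,u)=d(o,z)+n-2(z|u)_o=2d(o,z)-2(z|w)_o\pm16\delta=2(w|o)_z\pm16\delta.$$
Because $g$ lies on $[o,z]$, expanding the Gromov products gives
$$(w|o)_z-d(z,g)=(w|o)_g-(w|z)_g.$$
Moreover $(o|z)_g=0$, so by \eqref{eq:hyp} the smaller of the two products on the right lies in $[0,\delta]$. Hence $|d(z,u)-2d(z,g)|=2M_g^{o,z}(w)\pm18\delta$. Take the upper limit as $w\to\xi$.
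\end{proof}

\begin{prop}\label{prop:intersection}
There is an integer $k>10\delta$, independent of $o$ and $n$, with the following property. For all $z\in\Sigma$ and $r\in\mathbb N$, any two vertices $x,y\in\Sigma\cap S(z,r)$ are joined by a path in $\Sigma$ along which $d(z,\cdot)=r\pm k$.
\end{prop}

\begin{proof}
Let $R'$ be given by Lemma~\ref{lem:uniform} for $R=17\delta$, and set $k:=2R'+30\delta$. Since $r\leq d(z,o)+d(o,x)\leq2d(z,o)+8\delta$, some vertex $g$ of a geodesic $[o,z]$ satisfies $2d(z,g)=r\pm8\delta$. Writing $M:=M_g^{o,z}$, we deduce from Lemma~\ref{lem:distance} that
\begin{equation}\label{eq:level}
\big|d(z,p(\xi))-r\big|=2M(\xi)\pm26\delta\qquad\text{for all }\xi\in\partial G.
\end{equation}
By Lemma~\ref{lem:projection}(ii), there are paths in $\Sigma$ of length at most $8\delta$ from $x$ and $y$ to some $p(\xi)$ and $p(\eta)$. Along these paths $d(z,\cdot)=r\pm8\delta$, so \eqref{eq:level} gives $M(\xi),M(\eta)\leq17\delta$. Hence $\xi$ and $\eta$ lie in a connected set $K\subset\partial G$ on which $M\leq R'$. By Lemma~\ref{lem:projection}(iii), a path in $p(K)^{+4\delta}\subset\Sigma$ joins $p(\xi)$ to $p(\eta)$. By \eqref{eq:level} again, $d(z,\cdot)=r\pm k$ along it. Concatenate the three paths.
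\end{proof}

\section{Proof of the main theorems}

The boundary plays no further role. Both theorems will be deduced from the following local estimate.

\begin{prop}\label{prop:doubling}
Let $G$ be a rigid hyperbolic group and set $\ell:=4k$, with $k$ as in Proposition~\ref{prop:intersection}. Let $\Sigma=\Sigma(o,n)$, $Z\subset G$ and $j\in\mathbb N$. If two vertices $x,y$ lie in distinct components of $\Sigma\setminus Z$ and $d(\{x,y\},Z)\geq j\ell$, then
$$|Z\cap B(z,j\ell)|\geq2^j\qquad\text{for some }z\in Z.$$
\end{prop}

\begin{proof}
Replace $Z$ with a minimal subset of the finite set $Z\cap\Sigma$ that still separates $x$ from $y$ in $\Sigma$. It is non-empty, because $\Sigma$ is connected. We make two observations.

First, for every $z\in Z$ and every integer $1\leq r\leq j\ell$,
\begin{equation}\label{eq:annulus}
\text{there is }z'\in Z\text{ such that }d(z,z')=r\pm k.
\end{equation}
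Indeed, by minimality, some simple path from $x$ to $y$ in $\Sigma$ meets $Z$ exactly at $z$. This path meets $S(z,r)$ both before and after $z$. We obtain two vertices of $\Sigma\cap S(z,r)$ in distinct components of $\Sigma\setminus Z$, and the path between them given by Proposition~\ref{prop:intersection} has to meet $Z$.

Second, since $d(o,\cdot)=n\pm4\delta$ on $\Sigma$, inequality \eqref{eq:hyp} yields
\begin{equation}\label{eq:ultra}
d(u,w)\leq\max\{d(u,v),d(v,w)\}+10\delta\qquad\text{for all }u,v,w\in\Sigma.
\end{equation}

We now show, by induction on $i\leq j$, that $|Z\cap B(z,i\ell)|\geq2^i$ for \emph{every} $z\in Z$. This is clear for $i=0$. Assume it for some $i<j$, and let $z\in Z$. By \eqref{eq:annulus} with $r=i\ell+2k$, there is $z'\in Z$ such that
$$i\ell+k\leq d(z,z')\leq i\ell+3k.$$
Since $k>10\delta$, inequality \eqref{eq:ultra} shows that $Z\cap B(z,i\ell)$ and $Z\cap B(z',i\ell)$ are disjoint, and that both lie in $B(z,(i+1)\ell)$. Each of them has at least $2^i$ elements, which completes the induction.
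\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cut}]
Set $t_0:=4\delta$ and $q:=|B(1,1)|$, so that balls of radius $r$ have at most $q^r$ vertices. Let $t\geq t_0$, and let $Z$ be an $\varepsilon$-cut of $A:=S(o,n)^{+t}$. The set $A$ contains the connected graph $\Sigma=\Sigma(o,n)$, and each of its vertices is joined to $S(o,n)$ by a path in $A$ of length at most $t$. Hence $A$ is connected and $Z\neq\emptyset$. Let $j\geq 1$ be the integer such that $2^{j-1}\leq|Z|<2^j$.

A vertex of $A\setminus Z^{+(j\ell+t)}$ is joined, inside $A\setminus Z$, to a vertex of $S(o,n)$ at distance at least $j\ell$ from $Z$. Since $|Z|<2^j$, Proposition~\ref{prop:doubling} shows that all vertices of the latter kind lie in one component of $\Sigma\setminus Z$. So $A\setminus Z^{+(j\ell+t)}$ meets at most one component of $A\setminus Z$, and it has at most $\varepsilon|A|$ vertices. Defining $\beta>0$ by $2^{1/\beta}=2q^\ell$, we obtain
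$$(1-\varepsilon)|A|\leq|Z|\,q^{j\ell+t}\leq q^t(2q^\ell)^j\leq q^t(2|Z|)^{1/\beta}.$$

The sequence $|S(o,n)|$ is submultiplicative, and $G$ has exponential growth because it is non-elementary. By Fekete's lemma, there is $\alpha>0$ such that $|S(o,n)|\geq e^{\alpha n}$ for all $n$. Therefore
$$|Z|\geq\tfrac12\big((1-\varepsilon)q^{-t}\big)^{\beta}\,e^{\alpha\beta n},$$
and the theorem holds with $\lambda:=\alpha\beta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume that (ii) fails, so that $G$ is rigid. Let $\mathcal Z$ be a family that coarsely separates $G$, with constant $L$. Given $j\in\mathbb N$, choose $Z\in\mathcal Z$ and vertices $x,y$ in distinct components of $G\setminus Z^{+L}$ with $d(\{x,y\},Z)\geq j\ell+L$. Set $n:=\lfloor d(x,y)/2\rfloor$, and let $o$ be the vertex at distance $n$ from $x$ on a geodesic $[x,y]$. Then $x$ and $y$ belong to $\Sigma(o,n)$, and they lie in distinct components of $\Sigma(o,n)\setminus Z^{+L}$.

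By Proposition~\ref{prop:doubling}, some ball $B(z,j\ell)$ with $z\in Z^{+L}$ contains $2^j$ points of $Z^{+L}$. Choose $z_0\in Z$ within distance $L$ of $z$. Each of these $2^j$ points is within distance $L$ of $Z\cap B(z_0,j\ell+2L)$, so
$$V_{\mathcal Z}(j\ell+2L)\geq\frac{2^j}{|B(1,L)|}.$$
As this holds for every $j$, the growth of $\mathcal Z$ is not subexponential. Thus (i) implies (ii).

The converse is standard. Suppose that $G$ splits over a virtually cyclic subgroup $H$. Let $T$ be the Bass--Serre tree, and let $m$ be the midpoint of an edge with stabiliser $H$. For each generator $s$, the segment $[m,sm]$ contains finitely many points of the orbit $Gm$. The elements $g$ such that $m\in[gm,gsm]$, that is, $g^{-1}m\in[m,sm]$, therefore form finitely many cosets $Hg$. They all lie in $H^{+L}$ for some $L$. It follows that $g\mapsto gm$ sends each component of $G\setminus H^{+L}$ into one of the two components of $T\setminus\{m\}$. Both of these contain points of $Gm$ arbitrarily far from $m$, and $d_T(m,gm)$ is at most a constant times $d(g,H)$. Hence $\{H\}$ coarsely separates $G$. Its growth is at most linear, since cyclic subgroups of hyperbolic groups are undistorted \cite[Corollary~III.$\Gamma$.3.10]{BH}.
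\end{proof}

\addcontentsline{toc}{section}{References}

{\footnotesize
\begin{thebibliography}{LMM23}

\bibitem[BGT24]{BGT24} O.~Bensaid, A.~Genevois, and R.~Tessera. Coarse separation and large-scale geometry of wreath products. Preprint, 2024.

\bibitem[BGT26]{BGT} O.~Bensaid, A.~Genevois, and R.~Tessera. Coarse separation and splittings in hyperbolic groups. arXiv:2603.17852, 2026.

\bibitem[BH99]{BH} M.~Bridson and A.~Haefliger. \emph{Metric spaces of non-positive curvature}. Springer, 1999.

\bibitem[BK05]{BK} M.~Bonk and B.~Kleiner. Quasi-hyperbolic planes in hyperbolic groups. \emph{Proc. Amer. Math. Soc.} 133, 2005.

\bibitem[BM91]{BM} M.~Bestvina and G.~Mess. The boundary of negatively curved groups. \emph{J. Amer. Math. Soc.} 4, 1991.

\bibitem[Bow98]{Bow98} B.~Bowditch. Cut points and canonical splittings of hyperbolic groups. \emph{Acta Math.} 180, 1998.

\bibitem[Bow99]{Bow99} B.~Bowditch. Treelike structures arising from continua and convergence groups. \emph{Mem. Amer. Math. Soc.} 139, 1999.

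\bibitem[BST12]{BST} I.~Benjamini, O.~Schramm, and \'A.~Tim\'ar. On the separation profile of infinite graphs. \emph{Groups Geom. Dyn.} 6, 2012.

\bibitem[HM25]{HM} D.~Hume and J.~Mackay. Connecting conformal dimension and Poincar\'e profiles. arXiv:2511.10469, 2025.

\bibitem[Lev98]{Lev} G.~Levitt. Non-nesting actions on real trees. \emph{Bull. London Math. Soc.} 30, 1998.

\bibitem[LKM26]{LKM} N.~Lazarovich, S.~Krishna M~S, and M.~Mj. Average distortion of commensurators of hyperbolic groups. arXiv:2606.27085, 2026.

\bibitem[LL25]{LL} N.~Lazarovich and C.~Le Coz. Hyperbolic groups with logarithmic separation profile. \emph{Algebr. Geom. Topol.} 25, 2025.

\bibitem[LMM23]{LMM} N.~Lazarovich, A.~Margolis, and M.~Mj. Commensurated hyperbolic subgroups. arXiv:2309.13644, 2023.

\bibitem[Mac10]{Mac} J.~Mackay. Spaces and groups with conformal dimension greater than one. \emph{Duke Math. J.} 153, 2010.

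\bibitem[Pap05]{Pap} P.~Papasoglu. Quasi-isometry invariance of group splittings. \emph{Ann. of Math.} 161, 2005.

\bibitem[Sta71]{Sta} J.~Stallings. \emph{Group theory and three-dimensional manifolds}. Yale University Press, 1971.

\bibitem[Swa96]{Swa} G.~Swarup. On the cut point conjecture. \emph{Electron. Res. Announc. Amer. Math. Soc.} 2, 1996.

\end{thebibliography}}

\end{document}
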